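\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{\Large\bfseries Brouwer-type and Brualdi--Hoffman-type theorems for graphs with a prescribed induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with an induced subgraph $H$ and $t$ further edges. Li, Wang and Guo conjectured, and Chen, Li and Lv proved, that the (signless) Laplacian spectral radius of $G$ is largest when these edges are pendant at one vertex of $H$. We extend this comparison to the sum of the $k$ largest eigenvalues, for all $H$, $t$ and $k$, with the best possible additive term $\binom{k+1}2-1$. The case $k=1$ is the Li--Wang--Guo conjecture, and the case $H=K_1$ is Brouwer's inequality, which we use as an input. We also determine the form of the extremal graphs for the adjacency spectral radius when $t\ge c\min\{e(H),\Delta(H)^2\}$ for an absolute constant $c$: the further edges form a complete split graph together with one star. For arbitrary $t$, the vertices outside $H$ in an extremal graph have $O(\log t)$ distinct degrees, and this order is attained.
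\end{abstract}

\section{Introduction}\label{sec-1}

Graphs in this paper are finite and simple. We write $e(G)$ for the number of edges of $G$, $\Delta(G)$ for its maximum degree, and $N_G(v)$ and $d_G(v)$ for the neighborhood and the degree of a vertex $v$. Let $A(G)$ be the adjacency matrix and $D(G)$ the diagonal matrix of degrees. The Laplacian matrix is $L(G)=D(G)-A(G)$ and the signless Laplacian matrix is $Q(G)=D(G)+A(G)$. We treat them together: the symbol $M$ stands for $L$ throughout or for $Q$ throughout. Let $S_k(G)$ be the sum of the $k$ largest eigenvalues of $M(G)$, where a spectrum with fewer than $k$ terms is padded with zeros. Let $\rho(G)$ be the largest eigenvalue of $A(G)$.

Fix a graph $H$ with at least one vertex and an integer $t\ge1$. A \emph{$t$-extension} of $H$ is a graph $G$ that contains $H$ as an induced subgraph and has $e(H)+t$ edges. The vertices and edges of $G$ that do not belong to $H$ are called \emph{new}. We always write $F$ for the spanning subgraph of $G$ formed by the new edges. The simplest $t$-extension is $H_v^t$, in which $t$ new leaves are attached to $v\in V(H)$. Chen, Li and Lv~\cite{CLL} proved the following theorem, which settles two conjectures of Li, Wang and Guo (stated as Conjectures~1.1 and~1.2 in~\cite{CLL}).

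\begin{theorem}[\cite{CLL}]\label{thm-CLL}
Every $t$-extension $G$ of $H$ satisfies $S_1(G)\le\max_{v\in V(H)}S_1(H_v^t)$.
\end{theorem}

When no subgraph is prescribed, Theorem~\ref{thm-CLL} is the elementary bound $S_1(G)\le e(G)+1$. In that setting the two central problems on graphs of given size concern the sums $S_k$ and the adjacency spectral radius. The first is Brouwer's conjecture~\cite{BH}, whose signless version is due to Ashraf, Omidi and Tayfeh-Rezaie~\cite{AOT}. These conjectures were proved by Kothari and Tudose~\cite{KT} and by Yuan and Zhang~\cite{YZ}, respectively.

\begin{theorem}[\cite{KT,YZ}]\label{thm-Br}
For $M=L$ and for $M=Q$, every graph $G$ satisfies $S_k(G)\le e(G)+\binom{k+1}2$ for all $k\ge1$.
\end{theorem}

The second is the conjecture of Brualdi and Hoffman~\cite{BrH}, proved by Rowlinson~\cite{Row}. Write $m=\binom n2+s$ with $0\le s<n$, and let $G_m$ consist of $K_n$ and one more vertex of degree $s$. Then $G_m$ maximizes $\rho$ among graphs with $m$ edges. Recent work treats this problem for connected graphs of given order~\cite{Ste} and for graphs of given matching number~\cite{MSC}. For a prescribed induced subgraph, it was shown in~\cite[Section~4]{CLL} that the graphs $H_v^t$ need not maximize $\rho$, although they do so among certain extensions with bipartite branches.

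In this paper we study both problems with an arbitrary prescribed induced subgraph. The vectors that are supported on the new leaves of $H_v^t$ and have sum zero account for $t-1$ eigenvalues of $M(H_v^t)$ equal to $1$. Discard these, and let $S_k^*(H_v^t)$ be the sum of the $k$ largest remaining eigenvalues. Thus $S_k^*(H_v^t)\le S_k(H_v^t)$. Our first main result says that the advantage of $F$ over a star cannot grow when the two are attached to $H$.

\begin{theorem}\label{thm-main}
For every $t$-extension $G$ of $H$ and every $k\ge1$,
\begin{equation}\label{e-main}
S_k(G)\le\max_{v\in V(H)}S_k^*(H_v^t)+\max\{0,\ S_k(F)-t-1\}.
\end{equation}
The inequality is strict if $S_k(F)<t+1$.
\end{theorem}

The proof uses neither Theorem~\ref{thm-CLL} nor Theorem~\ref{thm-Br}. Applying Theorem~\ref{thm-Br} to $F$, we obtain a common generalization of the two.

\begin{corollary}\label{cor-main}
For every $t$-extension $G$ of $H$ and every $k\ge1$,
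\begin{equation}\label{e-cor}
S_k(G)\le\max_{v\in V(H)}S_k^*(H_v^t)+\binom{k+1}2-1.
\end{equation}
\end{corollary}

For $k=1$ this is Theorem~\ref{thm-CLL}. For $H=K_1$ we have $S_k^*(H_v^t)=t+1$, and~\eqref{e-cor} is Theorem~\ref{thm-Br}. In general, the corollary determines the maximum of $S_k$ over all $t$-extensions up to an error that depends on neither $H$ nor $t$. The new edges of a maximizer are also concentrated on $k$ vertices.

\begin{theorem}\label{thm-hubs}
If $G$ maximizes $S_k$ among the $t$-extensions of $H$, then some set of at most $k$ vertices meets all but fewer than $8k^2$ of the new edges.
\end{theorem}

Call a $t$-extension \emph{$\rho$-extremal} if it maximizes $\rho$ among the $t$-extensions of $H$. Our second main result is the analogue of Rowlinson's theorem.

\begin{theorem}\label{thm-adj}
There is an absolute constant $c$ with the following property. Suppose that $e(H)\ge1$ and $t\ge c\min\{e(H),\Delta(H)^2\}$, and let $G$ be a $\rho$-extremal $t$-extension of $H$. Then there are a set $K$ of new vertices, a set $S\subseteq V(H)$ and a vertex $z\notin K\cup S$ such that the new edges are all pairs within $K$, all pairs between $K$ and $S$, and some of the pairs between $z$ and $K\cup S$.
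\end{theorem}

The vertex $z$ may or may not belong to $H$. If $H$ has bounded degree, the condition on $t$ does not depend on the order of $H$. Corollary~\ref{cor-value} describes the choice of $S$ and $z$ and the resulting spectral radius. Without any condition on $t$, we have the following result.

\begin{theorem}\label{thm-log}
For every $H$ and $t$, the new vertices of a $\rho$-extremal $t$-extension have at most $3\log_2(t+1)$ distinct nonzero degrees. If $t=2^j-1$, there is a graph $H$ such that, in every $\rho$-extremal $t$-extension, they have exactly $j=\log_2(t+1)$ distinct nonzero degrees.
\end{theorem}

\begin{remark}{\rm
The constant in~\eqref{e-cor} is best possible for every $k$. Take $H=K_1$. For $M=L$, equality holds when $G$ is $K_{k+1}$ with any number of pendant edges at one vertex. For $M=Q$, equality is approached by the join of $K_k$ with a large independent set~\cite{AOT}. For $k\ge2$ we do not determine the exact maximum of $S_k$ for each individual $H$. The condition on $t$ in Theorem~\ref{thm-adj} has the right order of magnitude (Remark~\ref{rem-sharp}), but we do not compute a value of $c$.}
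\end{remark}

Section~\ref{sec-2} collects the matrix tools. Section~\ref{sec-3} deals with eigenvalue sums, and Section~\ref{sec-4} with the adjacency spectral radius.

\section{Preliminaries}\label{sec-2}

All matrices are real. We write $X\succeq0$ if $X$ is positive semidefinite, and $X\preceq Y$ if $Y-X\succeq0$. For a symmetric matrix $X$, let $S_k(X)$ be the sum of its $k$ largest eigenvalues, padded with zeros if necessary. The symbols $I$, $J$, $\mb1$ and $\mb e_v$ denote the identity matrix, the all-ones matrix, the all-ones vector and a coordinate vector. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices.

\begin{lemma}[\cite{HJ}]\label{lem-std}
\textup{(i)} If $X$ is symmetric of order at least $k$, then $S_k(X)$ is the maximum of $\sum_{i=1}^k\mb y_i\T X\mb y_i$ over orthonormal $\mb y_1,\dots,\mb y_k$. In particular, $S_k$ is subadditive and is monotone with respect to $\preceq$.

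\textup{(ii)} The matrices $W\T W$ and $WW\T$ have the same nonzero eigenvalues, with multiplicities.

\textup{(iii)} If $\left(\begin{smallmatrix}X&\mb g\\ \mb g\T&b\end{smallmatrix}\right)\succeq0$, then $\mb g=X^{1/2}\mb h$ for some vector $\mb h$ with $\|\mb h\|^2\le b$.
\end{lemma}

The next lemma is a form of the classical cosine--sine decomposition.

\begin{lemma}\label{lem-cs}
Let $p,q\ge k$. Every $k$-dimensional subspace of $\mathbb R^p\oplus\mathbb R^q$ has an orthonormal basis $(c_i\mb u_i,s_i\mb v_i)$, $1\le i\le k$, where the $\mb u_i$ are orthonormal, the $\mb v_i$ are orthonormal, $c_i,s_i\ge0$ and $c_i^2+s_i^2=1$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis of the subspace that diagonalizes the quadratic form $(\mb u,\mb v)\mapsto\|\mb u\|^2$. The first components of the basis vectors are pairwise orthogonal, and hence so are the second components. Normalize the nonzero components. Since $p,q\ge k$, both families can be completed to orthonormal families of size $k$.
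\end{proof}

We also need the second-order perturbation formula for a simple eigenvalue.

\begin{lemma}[{\cite[Chapter II]{Kato}}]\label{lem-pert}
Let $X$ be symmetric with largest eigenvalue $\lambda_0$ and a corresponding unit eigenvector $\mb y$. Suppose that all other eigenvalues are at most $\lambda_0-\gamma$, where $\gamma>0$. If $E$ is symmetric and $\|E\|\le\gamma/4$, then
\[
\lambda_{\max}(X+E)=\lambda_0+\mb y\T E\mb y+\mb y\T E(\lambda_0I-X)^+E\mb y+O(\|E\|^3/\gamma^2).
\]
Here $^+$ denotes the pseudoinverse, and the implied constant is absolute.
\end{lemma}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-hubs}}\label{sec-3}

The proof of Theorem~\ref{thm-CLL} in~\cite{CLL} uses the graphs $H_v^t$ to bound the diagonal of a resolvent at a point above the spectrum. For $k\ge2$, the relevant eigenvalues of $G$ may lie inside the spectrum of $H$. We therefore first replace $M(H)$ by a matrix of rank at most $k$. After a star is attached, $S_k$ becomes a trace minus a \emph{least} eigenvalue, and a bound of the same kind is available at the bottom of the spectrum.

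\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $C$ and $B$ be the vertex--edge incidence matrices of $H$ and $F$, with rows indexed by $V(G)$. We take them oriented if $M=L$ and unoriented if $M=Q$, and we append zero columns so that each has at least $k$ columns. Then $M(G)=CC\T+BB\T$. The rows of $C$ outside $V(H)$ vanish. Since $H$ is induced, each of the $t$ nonzero columns of $B$ has at most one nonzero entry in the rows $V(H)$, and this entry is $\pm1$.

Apply Lemma~\ref{lem-cs} to the span of $k$ leading eigenvectors of $(C\ B)\T(C\ B)$. By Lemma~\ref{lem-std}(ii),
\[
S_k(G)=\sum_{i=1}^k\|c_iC\mb u_i+s_iB\mb v_i\|^2.
\]
Put $\alpha_i=\|C\mb u_i\|^2$, $\beta_i=\|B\mb v_i\|^2$, $\gamma_i=\langle C\mb u_i,B\mb v_i\rangle$ and
\[
\delta_i=\|c_iC\mb u_i+s_iB\mb v_i\|^2-\alpha_i=s_i^2(\beta_i-\alpha_i)+2c_is_i\gamma_i.
\]
Let $Z=(C\mb u_1\ \cdots\ C\mb u_k)$ and $N=Z\T Z$. Cauchy's inequality gives $(c_i\sqrt{\alpha_i}+s_i\sqrt{\beta_i})^2\le\alpha_i+\beta_i$. Together with Lemma~\ref{lem-std}, this yields
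\begin{equation}\label{e-delta}
S_k(G)=\tr N+\sum_{i=1}^k\delta_i,\qquad \delta_i\le\beta_i,\qquad\sum_{i=1}^k\beta_i\le S_k(F).
\end{equation}
For $v\in V(H)$, let $\mb g_v=Z\T\mb e_v$, and define
\[
\Gamma_v=\begin{pmatrix}N&\sqrt t\,\mb g_v\\ \sqrt t\,\mb g_v\T&t+1\end{pmatrix},\qquad
\tau=\min_{v\in V(H)}\lambda_{\min}(\Gamma_v),\qquad \sigma=\max_{v\in V(H)}S_k^*(H_v^t).
\]

\head{Claim 1.} \emph{We have $\sigma\ge\tr N+t+1-\tau$ and $\sigma>\tr N$.}

\begin{proof}[Proof of Claim 1]
The eigenvalues counted by $S_k^*$ are those of the restriction of $M(H_v^t)$ to the vectors that are constant on the new leaves. In a suitable orthonormal basis, indexed by $V(H)$ and one more symbol $0$, this restriction is
\[
(M(H)\oplus0)+\mb z_v\mb z_v\T,\qquad \mb z_v=\sqrt t\,\mb e_v+\mb e_0.
\]
The columns of $Z$ are supported on $V(H)$, so we may regard them as vectors in this space. Since the $\mb u_i$ are orthonormal, $ZZ\T\preceq M(H)\oplus0$. Moreover, $\Gamma_v=(Z\ \mb z_v)\T(Z\ \mb z_v)$ has order $k+1$. Hence
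\[
S_k^*(H_v^t)\ge S_k(ZZ\T+\mb z_v\mb z_v\T)=S_k(\Gamma_v)=\tr N+t+1-\lambda_{\min}(\Gamma_v).
\]
This proves the first inequality.

For the second, let $\Pi$ be the orthogonal projection onto the span of $\min\{k,|V(H)|\}$ leading eigenvectors of $M(H)$, and choose $v$ with $\Pi_{vv}>0$. Then $\sigma\ge S_k(H)+t\Pi_{vv}>S_k(H)\ge\tr N$.
\end{proof}

\head{Claim 2.} \emph{There are $r_1,\dots,r_k\ge0$ with $\sum_ir_i\le t+1-\tau$ such that}
\begin{equation}\label{e-conv}
\delta_i\le s_i^2(\beta_i-\tau)+c_i^2r_i\qquad(1\le i\le k).
\end{equation}

\begin{proof}[Proof of Claim 2]
We have $\Gamma_v-\tau I\succeq0$ for every $v\in V(H)$. Put $T=(N-\tau I)^{1/2}$. By Lemma~\ref{lem-std}(iii), $\mb g_v=T\mb h_v$ for a vector $\mb h_v$ with $t\|\mb h_v\|^2\le t+1-\tau$. At most $t$ columns of $Z\T B$ are nonzero, and each of them equals $\pm\mb g_v$ for some $v\in V(H)$. Therefore $Z\T B=TW$ for a matrix $W$ with $\tr(W\T W)\le t+1-\tau$.

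Let $r_i=\|W\mb v_i\|^2$. As the $\mb v_i$ are orthonormal, $\sum_ir_i\le t+1-\tau$. Also $\gamma_i=\langle T\mb e_i,W\mb v_i\rangle$ and $\|T\mb e_i\|^2=\alpha_i-\tau$. Thus $2c_is_i\gamma_i\le s_i^2(\alpha_i-\tau)+c_i^2r_i$, which gives~\eqref{e-conv}.
\end{proof}

We now distinguish two cases.

\head{Case 1.} $\delta_i\le\beta_i-\tau$ for some $i$.

Use this bound for one index and $\delta_j\le\beta_j$ for all the others. By~\eqref{e-delta} and Claim~1,
\[
S_k(G)\le\tr N+S_k(F)-\tau\le\sigma+S_k(F)-t-1.
\]

\head{Case 2.} $\delta_i>\beta_i-\tau$ for every $i$.

If $s_i=0$, then $\delta_i=0\le r_i$. If $s_i>0$, then~\eqref{e-conv} gives $\delta_i<s_i^2\delta_i+c_i^2r_i$, and so $\delta_i<r_i$. Hence, if some $s_i$ is positive, Claims~1 and~2 give
\[
S_k(G)<\tr N+t+1-\tau\le\sigma.
\]
If all $s_i$ vanish, then $S_k(G)=\tr N<\sigma$ by Claim~1.

\medskip
Thus $S_k(G)\le\sigma+S_k(F)-t-1$ or $S_k(G)<\sigma$. Both assertions of the theorem follow.
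\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hubs}]
By maximality, $S_k(G)\ge\max_vS_k^*(H_v^t)$. Hence $S_k(F)\ge t+1$ by Theorem~\ref{thm-main}. We may assume that $|V(G)|>k$. Let $U$ consist of $k$ vertices of largest degree in $F$, let $d=\max_{v\notin U}d_F(v)$, and let $r=e(F-U)$. Then $d\le r+k$.

Form a spanning subgraph $F'$ of $F$ as follows. Keep all edges of $F-U$, and for each $u\in U$ keep exactly $\max\{d-k,0\}$ edges from $u$ to vertices outside $U$. Then
\[
\Delta(F')\le d,\qquad r+k(d-k)\le e(F')\le(k+1)r.
\]
Since $M(F')=D(F')\pm A(F')$ and $\tr A(F')^2=2e(F')$, we have
\[
S_k(F')\le kd+\sqrt{2k\,e(F')}\le kd+2k\sqrt r.
\]
By subadditivity and Theorem~\ref{thm-Br}, applied to the remaining edges of $F$,
\[
t+1\le S_k(F)\le S_k(F')+t-e(F')+\binom{k+1}2.
\]
As $\binom{k+1}2\le k^2$, these inequalities give $r<2k^2+2k\sqrt r$. Hence $r<(1+\sqrt3)^2k^2<8k^2$.
\end{proof}

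\section{The adjacency analogue}\label{sec-4}

Let $G$ be a $\rho$-extremal $t$-extension of $H$. We add isolated new vertices to $G$ whenever we need them. Put $\lambda=\rho(G)$, and let $\mb x$ be a nonnegative eigenvector for $\lambda$ with largest entry $1$. We call $x_v$ the \emph{weight} of $v$, and write $x(U)=\sum_{v\in U}x_v$. A pair of vertices is \emph{free} if at least one of them is new.

Part~(ii) of the next lemma is the nestedness property that goes back to Brualdi and Hoffman~\cite{BrH}. Part~(i) keeps the second-order term of a switching, on which the rest of the argument depends.

\begin{lemma}\label{lem-switch}
\textup{(i)} Let $G'$ be a $t$-extension on the same vertex set, and put $E=A(G')-A(G)$ and $\mb g=E\mb x$. For every vector $\mb h$ and every vertex $z$,
\begin{gather}
\mb x\T E\mb x+2\mb h\T\mb g+\mb h\T(A(G')-\lambda I)\mb h\le0,\label{e-sw}\\
\mb x\T E\mb x+g_z^2/\lambda\le0.\label{e-sw1}
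\end{gather}

\textup{(ii)} Let $\theta=\min_{uv\in E(F)}x_ux_v$. Then $\theta>0$, and a free pair $uv$ is an edge if and only if $x_ux_v\ge\theta$.
\end{lemma}

\begin{proof}
The left side of~\eqref{e-sw} is $(\mb x+\mb h)\T(A(G')-\lambda I)(\mb x+\mb h)$, which is nonpositive because $\rho(G')\le\lambda$. Taking $\mb h=(g_z/\lambda)\mb e_z$ gives~\eqref{e-sw1}.

Suppose that a new edge $uv$ has $x_ux_v=0$. Replace it by an edge from a vertex of weight $1$ to an isolated new vertex $z$. Then $\mb x\T E\mb x=0$ and $g_z=1$, contrary to~\eqref{e-sw1}. So $\theta>0$. Now replace a new edge $uv$ with $x_ux_v=\theta$ by a free nonedge $u'v'$. For $z\in\{u,v\}\setminus\{u',v'\}$ we have $g_z\ne0$, so~\eqref{e-sw1} gives $x_{u'}x_{v'}<\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-adj}]
Suppose that no constant $c$ works. Then there is a sequence of counterexamples $(H,t,G)$ with $\min\{e(H),\Delta(H)^2\}=o(t)$, and in particular $t\to\infty$. All asymptotic notation refers to this sequence and is uniform over the vertices. We discard finitely many terms when necessary. Passing to a subsequence, we may assume that $\theta\to\theta_0\in[0,1]$.

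\head{Claim 1.} \emph{There are $\varepsilon=o(1)$ and a set $K_0$ of $(1+o(1))\lambda$ new vertices, each of weight at least $1-\varepsilon$, such that $x(V(G))=(1+o(1))\lambda$ and}
\begin{equation}\label{e-weight}
x_v=|N_G(v)\cap K_0|/\lambda+o(1)\qquad(v\in V(G)).
\end{equation}

\begin{proof}[Proof of Claim 1]
Some $t$-extension contains a clique on $\lfloor\sqrt{2t}\rfloor$ new vertices, so $2t\le(1+o(1))\lambda^2$. Put $\Sigma=x(V(G))$. The eigenvalue equation at a vertex of weight $1$ gives $\lambda\le\Sigma$. Summing all the eigenvalue equations gives $\lambda\Sigma=\sum_vd_G(v)x_v$. Moreover,
\[
\sum_{v\in V(H)}d_H(v)x_v\le\min\{2e(H),\Delta(H)\Sigma\}=o(\lambda\Sigma).
\]
Therefore
\[
\lambda^2\le\lambda\Sigma\le(1+o(1))\sum_vd_F(v)x_v\le(1+o(1))2t\le(1+o(1))\lambda^2.
\]
It follows that $\Sigma=(1+o(1))\lambda$, that $2t=(1+o(1))\lambda^2$, and that $\sum_vd_F(v)(1-x_v)\le\varepsilon^2t$ for some positive $\varepsilon=o(1)$.

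Let $U=\{v:x_v\ge1-\varepsilon\}$. Then $|U|\le(1+o(1))\lambda$, and at most $\varepsilon t$ new edges have an end outside $U$. Since $H$ is induced,
\[
(1-\varepsilon)t\le\binom{|U|}2-\binom{|U\cap V(H)|}2.
\]
Hence $|U|=(1+o(1))\lambda$ and $|U\cap V(H)|=o(\lambda)$. Take $K_0=U\setminus V(H)$. The total weight outside $K_0$ is $o(\lambda)$, so the eigenvalue equation at $v$ gives~\eqref{e-weight}.
\end{proof}

\head{Case 1.} $\theta_0<1$.

Call $v$ \emph{heavy} if $x_v\ge\theta/(1-\varepsilon)$. Every vertex of weight at least $1-\varepsilon$ is heavy. By Lemma~\ref{lem-switch}(ii), a heavy vertex $v$ is adjacent to all of $K_0\setminus\{v\}$, so $x_v=1-o(1)$. Consequently, every free pair of heavy vertices is an edge.

Let $K$ be the set of heavy new vertices and $S$ the set of heavy vertices of $H$. Let $P$ be the set of all other vertices incident with a new edge. Each $u\in P$ satisfies $\theta\le x_u<\theta/(1-\varepsilon)$. Its neighbors in $F$ therefore have weight greater than $1-\varepsilon$, and so they are heavy. If $|P|=1$, then $G$ has the required form. The same holds if $P=\varnothing$, since one vertex of $K$ can be taken out and used as $z$. So $|P|\ge2$.

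For $z\in P$, let $j_z$ be the number of new edges meeting $P\setminus\{z\}$. By~\eqref{e-weight}, $z$ has $(1-\theta_0+o(1))\lambda$ nonneighbors in $K_0$. Let $j=\min\{j_z,\lfloor(1-\theta_0)\lambda/2\rfloor\}$. Delete $j$ new edges meeting $P\setminus\{z\}$, and join $z$ to $j$ of its nonneighbors in $K_0$. For this switching,
\[
\mb x\T E\mb x\ge2j\Bigl(\theta(1-\varepsilon)-\frac{\theta}{1-\varepsilon}\Bigr)=-o(\theta j),\qquad g_z\ge(1-\varepsilon)j.
\]
By~\eqref{e-sw1}, $j=o(\theta\lambda)$, and hence $j=j_z$. This holds for every $z\in P$, so $d_F(u)=o(\theta\lambda)$ for all $u\in P$. A new vertex $u\in P$ would have $d_F(u)\ge\lambda x_u\ge\theta\lambda$. Thus $P\subseteq V(H)$, and~\eqref{e-weight} shows that the vertices of $P$ have weight $o(1)$.

Now choose $z$ of largest weight in $P$. For $w\in K$ we have
\[
(\lambda+1)x_w=x(K\cup S)+x(P\cap N_G(w)),
\]
so the weights in $K$ differ by at most $|P|x_z/\lambda$. The switching above replaces edges $uw$ by edges $zw'$, where $x_u\le x_z$ and $w,w'\in K$. Since $j=j_z\ge|P|-1\ge|P|/2$, we obtain the better estimate
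\[
\mb x\T E\mb x\ge-2j|P|x_z^2/\lambda\ge-4j^2x_z^2/\lambda=-o(j^2/\lambda).
\]
As $g_z\ge(1-\varepsilon)j$, this contradicts~\eqref{e-sw1}.

\head{Case 2.} $\theta_0=1$.

Let $X$ be the set of vertices incident with a new edge, and put $K=X\setminus V(H)$ and $S=X\cap V(H)$. All weights in $X$ are at least $\theta=1-o(1)$. By Claim~1, we have $K_0\subseteq K$ and $|X|=(1+o(1))\lambda$, and each vertex of $X$ has $o(\lambda)$ nonneighbors in $X$.

Let $R$ be the graph whose edges are the free nonedges of $G$ inside $X$. Every edge of $R$ has an end in $K$. We ignore isolated vertices when describing $R$ and its subgraphs. If some $z\in X$ meets every edge of $R$, then $K\setminus\{z\}$, $S\setminus\{z\}$ and $z$ are as required. So $R-z$ has an edge for every $z\in X$.

Fix $z\in K$, and let $j=\min\{e(R-z),\lfloor\lambda/2\rfloor\}$. Add $j$ edges of $R-z$ to $G$, and delete $j$ edges at $z$. Then $\mb x\T E\mb x\ge-o(j)$ and $|g_z|\ge\theta j$, so $j=o(\lambda)$ by~\eqref{e-sw1}. Hence $e(R)=o(\lambda)$.

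Call a vertex of $K$ \emph{full} if it meets no edge of $R$. There are $(1-o(1))\lambda$ full vertices. Each has weight $x(X)/\ell$, where $\ell=\lambda+1$. We rescale $\mb x$ by a factor $1+o(1)$ so that this weight is $1$. The eigenvalue equation now reads
\begin{equation}\label{e-K}
\ell(1-x_w)=x(N_R(w))=(1+o(1))d_R(w)\qquad(w\in K).
\end{equation}
Both ends of an edge $uw$ of $R$ have weight at most $1$. Indeed, for $w\in K$ this follows from~\eqref{e-K}. Since $w$ is adjacent to a full vertex, Lemma~\ref{lem-switch}(ii) then gives $x_ux_w<x_w$.

Call $z\in X$ \emph{light} if $x_z\le\min_{v\in X}x_v+o(1/\ell)$.

\head{Claim 2.} \emph{Let $z$ be light and $j=e(R-z)$. Then $R-z$ is a star with a center $w\in K$ such that $zw\in E(R)$, and its $j$ leaves $u$ satisfy $\sum_u(x_u-x_z)\le o(j/\ell)$.}

\begin{proof}[Proof of Claim 2]
Put $R'=R-z$. Write each edge of $R'$ as $uw$ with $w\in K$, choosing the order arbitrarily if both ends are in $K$. The sums below run over these $j$ ordered pairs. Obtain $G'$ by adding the edges of $R'$ and deleting the edges from $z$ to $j$ full vertices. Then $g_z=-j$, the vector $\mb g$ equals $-x_z$ at these full vertices, and $g_v=x(N_{R'}(v))$ at the ends $v$ of edges of $R'$. Its other entries vanish. Thus
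\[
\|\mb g\|^2=j^2+jx_z^2+\sum_{uw}(x_ug_w+x_wg_u),\qquad \sum_v|g_v|\le5j.
\]
Take $\mb h=\mb g/\ell$ in~\eqref{e-sw}. Since $|\mb h\T(A(G')+I)\mb h|\le25j^2/\ell^2$, we get
\begin{equation}\label{e-second}
\ell\,\mb x\T E\mb x+\|\mb g\|^2\le25j^2/\ell=o(j).
\end{equation}
Let $\iota_w=1$ if $zw\in E(R)$, and $\iota_w=0$ otherwise. By~\eqref{e-K}, $\ell(1-x_w)=g_w+\iota_wx_z$. Hence
\[
\ell\,\mb x\T E\mb x=2\ell\sum_{uw}(x_ux_w-x_z)\ge\sum_{uw}\bigl[2\ell(x_u-x_z)-2x_ug_w-2\iota_w\bigr].
\]
Substitute this in~\eqref{e-second}, and use $x_ug_w\le d_{R'}(w)$, $x_wg_u\ge1-o(1)$ and $x_z^2=1-o(1)$. The result is
\begin{equation}\label{e-star}
\sum_{uw}\bigl[2\ell(x_u-x_z)+(j-d_{R'}(w))+2(1-\iota_w)\bigr]\le o(j).
\end{equation}
In each bracket the first term is at least $-o(1)$, and the other two are nonnegative integers. So some pair has $d_{R'}(w)=j$ and $\iota_w=1$. This gives the required star. Applying~\eqref{e-star} again, with this $w$ as the second vertex of every pair, gives the bound on the leaves.
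\end{proof}

\head{Claim 3.} \emph{The graph $R$ is a triangle.}

\begin{proof}[Proof of Claim 3]
Let $z$ have least weight in $X$, and take $w$ from Claim~2. By averaging, some leaf $u$ of $R-z$ is light. Since $w$ does not meet every edge of $R$, the vertex $z$ has a neighbor in $R$ other than $w$.

Suppose that $zv\in E(R)$ for some $v\notin\{u,w\}$. Apply Claim~2 to $u$. The star $R-u$ contains $zw$ and $zv$. So it has $j'\ge2$ edges, its center is $z$, and we have $z\in K$ and $zu\in E(R)$. An edge of $R$ that avoids $z$ must contain both $u$ and $w$. Hence $d_R(w)=2$ and $d_R(z)=j'+1$. By~\eqref{e-K},
\[
x_w-x_u\ge x_w-x_z-o(1/\ell)\ge(1/2-o(1))j'/\ell.
\]
Every other leaf of $R-u$ has weight at least $x_u-o(1/\ell)$. This contradicts the last assertion of Claim~2.

Therefore $R$ consists of a star centered at $w$ and the edge $zu$ between two of its leaves. One of the light vertices $z,u$ lies in $K$, and it has weight $1-(2+o(1))/\ell$ by~\eqref{e-K}. Hence $x_w\ge1-(2+o(1))/\ell$, and~\eqref{e-K} forces $d_R(w)=2$.
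\end{proof}

It remains to exclude the triangle. Let its vertices be $u,w,w'$ with $w,w'\in K$, let $w''$ be a full vertex, and put $Y=\{u,w,w',w''\}$. All pairs in $Y$ are free. Obtain $G'$ by changing $G[Y]$ so that its three nonedges form a star. Let $T$ and $T'$ be the adjacency matrices of the complements of $G[Y]$ and $G'[Y]$. Put $\Lambda=\ell I+T$ and $\Lambda'=\ell I+T'$. On $Y$ we have $E=\Lambda-\Lambda'$ and $A(G')-\lambda I=J-\Lambda'$. By~\eqref{e-K},
\[
\Lambda\mb x_Y=\ell\mb p,\qquad\text{where }\mb p=\mb1+q\mb e_u\text{ and }q=o(1).
\]
Let $\mb h$ be supported on $Y$ and equal to $\ell\Lambda'^{-1}\mb p-\mb x_Y$ there. The left side of~\eqref{e-sw} is then
\[
(\mb1\T\mb h)^2+\ell^2\,\mb p\T(\Lambda'^{-1}-\Lambda^{-1})\mb p.
\]
The entries of the inverses that we need are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|ccc}
&\text{sum of all entries}&\text{sum of row }u&(u,u)\text{-entry}\\ \hline
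\Lambda^{-1}&\frac3{\ell+2}+\frac1\ell&\frac1{\ell+2}&\frac{\ell+1}{(\ell+2)(\ell-1)}\\
\Lambda'^{-1},\text{ center }u&\frac{4\ell-6}{\ell^2-3}&\frac{\ell-3}{\ell^2-3}&\frac{\ell}{\ell^2-3}\\
\Lambda'^{-1},\text{ center }w&\frac{4\ell-6}{\ell^2-3}&\frac{\ell-1}{\ell^2-3}&\frac{\ell^2-2}{\ell(\ell^2-3)}
\end{array}
\]
For the centers $u$ and $w$, respectively, $(\ell^2-3)(\ell+2)\,\mb p\T(\Lambda'^{-1}-\Lambda^{-1})\mb p$ therefore equals
\[
\frac6\ell-2(\ell+3)q+\frac{\ell+3}{\ell-1}q^2
\qquad\text{and}\qquad
\frac6\ell+2(\ell+1)q-\frac{\ell^2-\ell-4}{\ell(\ell-1)}q^2.
\]
The first expression is positive if $q\le0$, and the second is positive if $0\le q\le1$. So one of the two choices violates~\eqref{e-sw}. This completes the proof.
\end{proof}

For a fixed graph $H$, the choice of $S$ and $z$ is governed by a weighted edit distance. For $0<\xi<1$, define
\[
\eta_\xi(H)=\min\Bigl\{(1-\xi)\Bigl(\tbinom{|S|}2-e(H[S])\Bigr)+\xi\bigl(e(H)-e(H[S'])\bigr)\Bigr\},
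\]
where the minimum is over $S\subseteq S'\subseteq V(H)$ with $|S'\setminus S|\le1$.

\begin{corollary}\label{cor-value}
Fix $H$ with $e(H)\ge1$. Let $m=e(H)+t=\binom n2+s$, where $n\to\infty$ and $s/n\to\xi\in(0,1)$. Then every $\rho$-extremal $t$-extension $G$ satisfies
\[
\rho(G)=\rho(G_m)-\frac{2\eta_\xi(H)+o(1)}n.
\]
For large $n$, the sets $S$ and $S'=(S\cup\{z\})\cap V(H)$ from Theorem~\ref{thm-adj} attain $\eta_\xi(H)$.
\end{corollary}

\begin{proof}
Consider any $t$-extension $G$ of the form in Theorem~\ref{thm-adj}. Put $a=\binom{|S|}2-e(H[S])$, $b=e(H)-e(H[S'])$ and $d=|N_G(z)\cap(K\cup S)|$. Then $m=\binom{|K\cup S|}2-a+d+b$. Since $a$ and $b$ are bounded while $s$ and $n-s$ tend to infinity, we get $|K\cup S|=n$ and $d=s+a-b$. Conversely, every pair $(S,S')$ in the definition of $\eta_\xi(H)$ arises in this way for large $n$.

Place $G_m$ on $K\cup S\cup\{z\}$ with clique $K\cup S$, so that the neighborhoods of $z$ in $K\cup S$ in the two graphs are nested. Then $E=A(G)-A(G_m)$ has a bounded number of nonzero entries. The unit Perron vector $\mb y$ of $G_m$ has entries $(1+o(1))/\sqrt n$ on $K\cup S$, $(\xi+o(1))/\sqrt n$ at $z$, and $0$ elsewhere. All eigenvalues of $G_m$ other than the largest are $O(\sqrt n)$. By Lemma~\ref{lem-pert},
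\[
\rho(G)-\rho(G_m)=\mb y\T E\mb y+O(n^{-2})=\frac2n\bigl(-a+\xi(a-b)+o(1)\bigr).
\]
Maximizing over the finitely many pairs $(S,S')$ proves both assertions.
\end{proof}

\begin{remark}\label{rem-sharp}{\rm
If $\xi<1/(e(H)+1)$, then a minimizing set $S$ is a clique, and $\eta_\xi(H)$ determines the clique number of $H$. So, in contrast with Theorem~\ref{thm-CLL}, no simple rule for choosing $S$ is to be expected.

Theorem~\ref{thm-adj} fails if $c$ is a small positive constant. Take $H=K_{1,n}$ and $t=\lceil cn\rceil$, with $n\to\infty$. Let $\mb y$ be the unit Perron vector of $H$, extended by zeros. For every $t$-extension, $A(F)\mb y$ is supported on the new vertices and $\|A(F)\|\le\sqrt{2t}$. Lemma~\ref{lem-pert} gives
\[
\rho(G)=\sqrt n+\bigl(\|A(F)\mb y\|^2+O(\sqrt c\,t)\bigr)/\sqrt n.
\]
If $G$ has the form in Theorem~\ref{thm-adj}, then $|K|=O(\sqrt t)$ and $|K||S|\le t$, so $\|A(F)\mb y\|^2=O(\sqrt t+ct)$. For $G=K_{1,n+t}$ this quantity is $t/2$.}
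\end{remark}

The upper bound in Theorem~\ref{thm-log} combines Zykov's symmetrization with the subset-sum argument that Eisenbrand and Shmonin~\cite{ES} used for integer cones.

\begin{proof}[Proof of Theorem~\ref{thm-log}]
\textbf{Upper bound.}
By Lemma~\ref{lem-switch}(ii), the new vertices $w$ with $x_w^2\ge\theta$ form a clique, and the other nonisolated new vertices form an independent set. Let $U$ be one of these two sets. Put $\kappa=1$ for the clique and $\kappa=0$ for the independent set. The sets $N_w=N_G(w)\setminus U$, $w\in U$, are nested. We have
\begin{equation}\label{e-form}
0=\mb x\T(A(G)-\lambda I)\mb x=\Phi_0+\sum_{w\in U}\bigl[2x_wx(N_w)-(\lambda+\kappa)x_w^2\bigr]+\kappa\,x(U)^2,
\end{equation}
where $\Phi_0$ involves only the vertices outside $U$.

Choose a set $U_0\subseteq U$ containing one vertex of each degree that occurs in $U$, and let $j=|U_0|$. Suppose that two distinct subsets $Y,Y'$ of $U_0$ satisfy
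\begin{equation}\label{e-sums}
\sum_{w\in Y}|N_w|=\sum_{w\in Y'}|N_w|\qquad\text{and}\qquad\kappa|Y|=\kappa|Y'|.
\end{equation}
We may assume that they are disjoint. Obtain $G_+$ by deleting $Y$ and adding to $U$ a copy of each $w\in Y'$, with the same weight and the same set $N_w$. The modified set $U$ is again made a clique if $\kappa=1$, and an independent set if $\kappa=0$. Define $G_-$ by interchanging $Y$ and $Y'$. By~\eqref{e-sums}, both graphs are $t$-extensions.

Let $\Phi_+$ and $\Phi_-$ be the values of the right side of~\eqref{e-form} for these two weighted graphs. By extremality, $\Phi_\pm\le0$. On the other hand,
\[
\Phi_++\Phi_-=2\kappa\bigl(x(Y)-x(Y')\bigr)^2\ge0.
\]
Hence $\Phi_+=0$, and the weight vector of $G_+$ lies in the kernel of $\lambda I-A(G_+)\succeq0$. The largest of the sets $N_w$ with $w\in Y\cup Y'$ is nonempty and contains a vertex that belongs to none of the others. At this vertex the eigenvalue equations of $G$ and $G_+$ contradict each other.

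So~\eqref{e-sums} has no solution. The sums in it lie in $\{0,\dots,t\}$, and $j\le t$. Thus $2^j\le t+1$ if $\kappa=0$, and $2^j\le(j+1)(t+1)\le(t+1)^2$ if $\kappa=1$. Adding the two bounds on $j$ gives $3\log_2(t+1)$.

\head{Lower bound.}
Let $t=2^j-1$. Put $\psi(s)=1$ if $s\in\{1,2,4,\dots\}$, and $\psi(s)=j+1$ otherwise. The sum of $\psi$ over the parts of a partition of $t$ is minimized only by $1+2+\dots+2^{j-1}$. For a small $\varepsilon\in(0,1/j)$, define $a_1,\dots,a_t$ by
\[
a_1+\dots+a_s=\sqrt{s-\varepsilon\psi(s)}\qquad(1\le s\le t).
\]
The square root is strictly concave, so $a_1>\dots>a_t>0$ if $\varepsilon$ is small enough.

For a $t$-extension $G$ of a graph that contains the vertices $1,\dots,t$, put
\[
f(G)=\sum_{w\text{ new}}\Bigl(\sum_{i\in N_G(w)\cap\{1,\dots,t\}}a_i\Bigr)^2.
\]
A new vertex with $s\ge1$ neighbors in $\{1,\dots,t\}$ contributes at most $s-\varepsilon\psi(s)$, and this value is attainable. Hence the maximum of $f$ is $t-\varepsilon j$. It is attained only when all new edges meet $\{1,\dots,t\}$ and the nonisolated new vertices have degrees $1,2,\dots,2^{j-1}$. There are finitely many patterns of such neighborhoods. So the last statement remains true after we replace the $a_i$ by sufficiently close rational numbers.

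Choose a rational $\mu$ such that all $d_i=\mu-(a_1+\dots+a_t)/a_i$ are positive, and let $n$ be a large common multiple of their denominators. Form $H$ from independent vertices $1,\dots,t$ by adding $n$ common neighbors of all of them, and $nd_i$ leaves at each vertex $i$. The block of $A(H)^2$ on $\{1,\dots,t\}$ is $n(J+\operatorname{diag}(d_1,\dots,d_t))$, and it has the Perron vector $\mb a=(a_i)$ with eigenvalue $n\mu$. Thus $\rho(H)=\sqrt{n\mu}$, and the gap below this eigenvalue has order $\sqrt n$. The unit Perron vector $\mb y$ of $H$ has $y_i=a_i/(\sqrt2\|\mb a\|)$ for $1\le i\le t$, and its other entries are $O(n^{-1/2})$.

Extend $\mb y$ by zeros. For every $t$-extension, $A(F)\mb y$ is supported on the new vertices, so Lemma~\ref{lem-pert} gives
\[
\rho(G)=\rho(H)+\frac{\|A(F)\mb y\|^2}{\rho(H)}+O(1/n)=\sqrt{n\mu}+\frac{f(G)}{2\|\mb a\|^2\sqrt{n\mu}}+O(1/n).
\]
The possible values of $f$ form a finite set that does not depend on $n$. Hence, for large $n$, every $\rho$-extremal $t$-extension maximizes $f$, and its nonisolated new vertices have degrees $1,2,\dots,2^{j-1}$.
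\end{proof}

\end{document}
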